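\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{\textbf{Zeta values in holomorphic Feynman integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The loop corrections of holomorphic field theories on $\CC^2$ are governed by universal integrals, one for each Laman graph. Budzik, Gaiotto, Kulp, Wu and Yu proposed that these integrals are determined by a system of quadratic identities, which would force all their Taylor coefficients to be rational. In this article the proposal is disproved. Identities between Dodgson polynomials reduce the holomorphic integrand to a polynomial multiple of the scalar one. This leads to the result that the period of every primitive divergent graph is a rational linear combination of Taylor coefficients of a holomorphic integral with the same number of loops. Irrational numbers first occur at three loops, where the coefficient $(8\zeta(3)-1)/3360$ is computed in detail.
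\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

Holomorphic field theories on $\CC^2$ arise as twists of four-dimensional supersymmetric theories. Their Feynman diagrams compute the quantum corrections to the supercharge and the higher brackets of local operators \cite{BGKWY,Semichiral,GKW}, and they are free of ultraviolet divergences \cite{Wang}. Budzik, Gaiotto, Kulp, Wu and Yu \cite{BGKWY} showed that these computations reduce to one universal integral for each Laman graph $\Gamma$,
\begin{equation}\label{eq_intro}
I_\Gamma(\lambda;z)=\int_{\Delta_\Gamma(\lambda)} e^{-\sum_e z_e\cdot y_e}\ \vol .
\end{equation}
Here $y_e$ is the momentum in the edge $e$, and $\Delta_\Gamma(\lambda)$ is a bounded oriented region in the space of loop momenta, called the operatope. They also derived quadratic identities between the $I_\Gamma$ which, in their words, ``appear to fully determine the final answer''. If this were true, then all loop corrections could be obtained by algebra alone, and all Taylor coefficients of the $I_\Gamma$ would be rational.

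The known evaluations point in this direction. Besides the low loop orders in \cite{BGKWY}, there is a recursion for all graphs that are built by gluing triangles onto edges \cite{GWW}. Li, Liu and Chang \cite{LLC} recently used series--parallel and star--triangle moves to evaluate further families, some of them outside the range of that recursion, and found rational moments through seven loops. We are not aware of an irrational coefficient in the literature.

Scalar theories behave very differently. For a primitive divergent graph $G$ the period
\begin{equation}
P(G)=\int_\sigma\frac{\Omega}{\Psi_G^2}
\end{equation}
is $6\zeta(3)$ already for $G=K_4$, and larger graphs give multiple zeta values and more complicated numbers \cite{BEK,Brown}. Let $G_e$ be the Laman graph obtained from $G$ by subdividing an edge $e$. In our main result, theorem \ref{theo_main}, we prove that
\begin{equation}
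P(G)\in\operatorname{span}_{\QQ}\{\text{Taylor coefficients of } I_{G_e}\}
\end{equation}
for every such $G$ and every $e$. Theorem \ref{theo_vol} shows that the volumes $I_\Gamma(\lambda;0)$ alone already contain all these numbers. It follows that the quadratic identities have more than one solution (theorem \ref{theo_boot}). In section \ref{sec_three} we compute an irrational three-loop coefficient by elementary integration. This disproves the proposal a second time, independently of the algebraic geometry in section \ref{sec_periods}.

Our first step parallels Golz's treatment of quantum electrodynamics \cite{Golz}. There the numerator of a parametric integrand is written in terms of cycle polynomials and vertex-indexed Dodgson polynomials, and determinant identities then cancel powers of $\Psi$ from the denominator. The holomorphic integrand is made of the same polynomials. When we carry out the cancellation, the denominator that is left is exactly the one of the scalar period. The remaining work consists in removing the numerator.

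\paragraph{Generalisations and extensions.}
Theorem \ref{theo_main} is proved for theories on $\CC^d$ with any $d\geq2$. For $d=3$ it produces the periods of $\phi^3$ theory in six dimensions. The proof gives no bound for the order in $z$ that is needed to reach $P(G)$. The second solution of the quadratic identities consists of formal power series with complex coefficients. We obtain real solutions for the identities with up to three loops, but we do not decide whether they extend to real solutions at all loop orders.

\subsection{Graph polynomials}

All graphs are connected and have oriented edges. A subgraph $\gamma$ is identified with its set of edges, and $h_1(\gamma)$ is its number of loops. We write $h_1=h_1(G)$ when the graph is clear, and we fix an integer $d\geq 2$.

\subsubsection{Kirchhoff polynomials and periods}

Choose a spanning tree of $G$ and let $u_1,\dotsc,u_{h_1}$ be the edges outside of it. Each $u_j$ closes one cycle. Let $c_e\in\ZZ^{h_1}$ list the signs with which the edge $e$ occurs in these cycles. With Schwinger parameters $\alpha_e$, the Kirchhoff polynomial is
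\begin{equation}
\Psi_G=\det\Lambda=\sum_{T}\prod_{e\notin T}\alpha_e,\qquad \Lambda=\sum_e\alpha_e\,c_ec_e^T,
\end{equation}
where $T$ runs over the spanning trees. We denote by $\sigma$ the projective simplex on which all $\alpha_e>0$, and by $\Omega$ its standard volume form. In the chart $\alpha_e=1$ one has $\Omega=\pm\prod_{f\neq e}\rd\alpha_f$.

A graph $G$ with $h_1\geq1$ is \textit{primitive} (in dimension $2d$) if $|E_G|=d\,h_1$ and $|\gamma|>d\,h_1(\gamma)$ for all non-empty proper subgraphs $\gamma$. By Weinberg's theorem its period $P(G)=\int_\sigma\Omega/\Psi_G^d$ converges, see \cite{BEK} for $d=2$.

\subsubsection{Cycle polynomials and currents}

The cycle polynomials are
\begin{equation}
\chi^{(e|f)}=c_e^T\adj(\Lambda)\,c_f .
\end{equation}
They are the Dodgson polynomials of \cite{Brown} with a definite choice of sign \cite{Golz}. Their minors are divisible by powers of $\Psi$. We need this for minors of maximal size, where $\det\adj\Lambda=\Psi^{h_1-1}$ gives
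\begin{equation}\label{eq_dodgson}
\det\big(\chi^{(u_j|v_l)}\big)_{j,l=1}^{h_1}=\Psi^{h_1-1}\det(c_{v_1},\dotsc,c_{v_{h_1}})
\end{equation}
for arbitrary edges $v_1,\dotsc,v_{h_1}$.

Assign a source $\lambda_v\in\RR^d$ to each vertex, with $\sum_v\lambda_v=0$. A \textit{flow} is a family of vectors $y_e\in\RR^d$ such that, at each vertex $v$, the outgoing minus the incoming vectors add up to $\lambda_v$. The flows form an affine space $A_\lambda$ with the loop momenta $k_j=y_{u_j}$ as coordinates and with the volume form $\vol=\bigwedge_{i,j}\rd k_j^i$. Put
\begin{equation}
r_e=c_e\otimes y_e\in\RR^{dh_1}.
\end{equation}
Whenever $\Psi(\alpha)\neq0$ there is exactly one flow $y(\alpha,\lambda)$ that obeys Kirchhoff's voltage law
\begin{equation}\label{eq_voltage}
\sum_e\alpha_e r_e=0 .
\end{equation}
We call it the \textit{current}. It is linear in $\lambda$ and homogeneous of degree zero in $\alpha$. For two external vertices, $\Psi y_e$ is up to sign the external momentum times the Dodgson polynomial $x^e_G$ of \cite{Golz}.

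Equation (\ref{eq_voltage}) says that $\alpha_ey_e$ is the difference of potentials $x_v\in\RR^d$ at the two ends of $e$. For $\alpha\in\sigma$ each component of the current therefore has no directed cycle, and it decomposes into paths from sources to sinks. Hence $|y_e^i|\leq\sum_v|\lambda_v^i|$, so currents are bounded on $\sigma$.

\subsection{Laman graphs}

\subsubsection{Holomorphic integrals}

A graph $\Gamma$ is a \textit{Laman graph} if $|E_\Gamma|=d\,h_1(\Gamma)+1$ and $|\gamma|>d\,h_1(\gamma)$ for all non-empty subgraphs. For $d=2$ this is the usual condition from rigidity theory. In this case $\sigma$ and $A_\lambda$ have the same dimension, and the operatope is the image of $\sigma$ under the current map, counted with orientation. Thus eq. (\ref{eq_intro}) means
\begin{equation}
I_\Gamma(\lambda;z)=\int_\sigma y^*\big(e^{-\sum_e z_e\cdot y_e}\,\vol\big).
\end{equation}
This is the Schwinger parametric form of the Feynman integral \cite{BGKWY,GKW}, and we take it as the definition. Its overall sign depends on conventions. Throughout, $\pm$ denotes a sign that depends only on such conventions.

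\begin{definition}
For a polynomial $g\in\QQ[y]$ let $M_\Gamma[g](\lambda)=\int_\sigma y^*(g\,\vol)$. We denote by $\cV_\Gamma\subset\RR$ the $\QQ$-vector space spanned by the coefficients of all these polynomials in $\lambda$.
\end{definition}

The integrals converge absolutely, because $y$ is bounded and, being a rational map, has a bounded number of regular preimages over each point. Expanding the exponential shows that $\cV_\Gamma$ is the span of the Taylor coefficients of $I_\Gamma$.

\begin{example}
Let $d=2$ and let $\Gamma$ be a cyclically oriented triangle. If $y^0$ is any flow, then $y_e=y^0_e-\sum_f\alpha_fy_f^0/\sum_f\alpha_f$. The operatope is a triangle whose sides are the $\lambda_v$, and $I_\Gamma(\lambda;0)=\pm\frac12\lambda_1\wedge\lambda_2$.
\end{example}

\subsubsection{Quadratic identities}\label{sec_quad}

For $d=2$ the identities of \cite{BGKWY} are indexed by graphs $\Gamma$ with $2h_1(\Gamma)+2$ edges. They have the form
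\begin{equation}\label{eq_quad}
\sum_\gamma\pm I_\gamma(\lambda+\partial_z;z)\,I_{\Gamma/\gamma}(\lambda;z)=0 ,
\end{equation}
where $\gamma$ runs over the Laman subgraphs with Laman quotient and the derivatives act on the second factor. We use only two properties of these identities. Each Taylor coefficient of the l.h.s. is a finite rational combination of products of a coefficient of $I_\gamma$ with a coefficient of $I_{\Gamma/\gamma}$. Moreover, the loop numbers of the two factors add up to $h_1(\Gamma)$. The symmetries of the integrals under relabelling, under $GL_2$ and under translations of the vertices are linear relations with rational coefficients.

\section{The holomorphic integrand}

\subsection{Cancellation of Kirchhoff polynomials}

For a vector of one-forms we write $\bigwedge$ for the wedge product of its components.

\begin{lemma}\label{lemma_cancel}
For any graph and fixed sources,
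\begin{equation}\label{eq_dk}
\rd k=-(\Lambda^{-1}\otimes1)\sum_f r_f\,\rd\alpha_f
\qquad\text{and}\qquad
y^*\vol=\pm\frac1{\Psi^d}\bigwedge\Big(\sum_f r_f\,\rd\alpha_f\Big).
\end{equation}
\end{lemma}

\begin{proof}
At fixed sources $\rd y_e=c_e^T\rd k$, so the first formula is the derivative of eq. (\ref{eq_voltage}). In terms of cycle polynomials it reads
\[
\rd y_e=-\Psi^{-1}\sum_f\chi^{(e|f)}y_f\,\rd\alpha_f .
\]
For each component $i$, the form $\bigwedge_j\rd y^i_{u_j}$ is therefore $(-\Psi)^{-h_1}$ times a sum of maximal minors of cycle polynomials. By eq. (\ref{eq_dodgson}) all but one of the powers of $\Psi$ cancel:
\[
\bigwedge_j\rd y^i_{u_j}
=\frac{(-1)^{h_1}}{\Psi}\sum_{v_1<\dotsb<v_{h_1}}\det(c_{v_1},\dotsc,c_{v_{h_1}})\bigwedge_l y^i_{v_l}\rd\alpha_{v_l}
=\frac{(-1)^{h_1}}{\Psi}\bigwedge\Big(\sum_fc_f\,y^i_f\,\rd\alpha_f\Big).
\]
The product over $i=1,\dotsc,d$ is the second formula.
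\end{proof}

\subsection{The pure condition}

Let $G$ be primitive. Then there are $dh_1$ vectors $r_e$, and we can define
\begin{equation}
F(y)=\det(r_e)_{e\in E_G}.
\end{equation}
We regard all $d|E_G|$ components of the $y_e$ as independent variables. The polynomial $F$ is linear in each vector $y_e$, and by eq. (\ref{eq_voltage}) it vanishes on currents. Determinants of this type are the pure conditions of White and Whiteley \cite{WW}, who also studied their factorisation. We include a proof of the case that we need.

\begin{lemma}\label{lemma_irred}
The polynomial $F$ is irreducible over $\CC$. The currents $y(\alpha,\lambda)$, with $\alpha$ and $\lambda$ complex, are Zariski dense in the hypersurface $\mathcal D=\{F=0\}$.
\end{lemma}

\begin{proof}
Put $N=d|E_G|$. The set $\mathcal D$ is the projection of the variety of pairs $(\alpha,y)\in\mathbb P^{|E_G|-1}\times\mathbb A^N$ that satisfy eq. (\ref{eq_voltage}). Stratify this variety by the proper subgraph $\gamma=\{e:\alpha_e=0\}$. The vectors $c_e$ with $e\notin\gamma$ have rank $h_1-h_1(\gamma)$. Hence the stratum is a vector bundle over a torus, of dimension
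\[
|E_G|-|\gamma|-1+N-d\big(h_1-h_1(\gamma)\big)=N-1-\big(|\gamma|-d\,h_1(\gamma)\big).
\]
This equals $N-1$ for $\gamma=\emptyset$ and is smaller otherwise. So $F\neq0$, and the irreducible stratum $\gamma=\emptyset$ has dense image in every component of $\mathcal D$. Thus $F$ is a constant times a power of an irreducible polynomial, and the exponent is $1$ because $F$ has degree at most one in each variable. The part of the open stratum where $\Psi(\alpha)\neq0$ is dense in it and consists of currents.
\end{proof}

\begin{example}\label{ex_K4}
Let $d=2$ and $G=K_4$, with vertices $0,1,2,3$. Write $y_j$ for the vector on the edge $0\to j$, and $w_1,w_2,w_3$ for those on $2\to3$, $3\to1$, $1\to2$. Use the three triangles through $0$ as cycles. Each $w_j$ occurs in only one of them. Eliminating the corresponding columns leaves a $3\times3$ determinant, and
\begin{equation}\label{eq_FK4}
\pm F=(w_1\wedge y_2)(w_2\wedge y_3)(w_3\wedge y_1)-(w_1\wedge y_3)(w_2\wedge y_1)(w_3\wedge y_2).
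\end{equation}
\end{example}

On the smooth part of the hypersurface $F|_{A_\lambda}=0$ there is the Gelfand--Leray form $\omega_\lambda$, defined by $\rd F\wedge\omega_\lambda=\vol$. It turns out to be the scalar Feynman integrand.

\begin{proposition}\label{prop_GL}
Wherever $\omega_\lambda$ is defined, $y^*\omega_\lambda=\pm\Omega/\Psi^d$.
\end{proposition}

\begin{proof}
Let $\xi\in\RR^{dh_1}$ be a constant vector field in the coordinates $k$. On the hypersurface we have $\iota_\xi\vol=(\partial_\xi F)\,\omega_\lambda$. Work in the chart $\alpha_e=1$ and let $\nu(v)$ be the determinant $F$ with the column $r_e$ replaced by $v$. Since $\det(\Lambda\otimes1)=\Psi^d$, eq. (\ref{eq_dk}) gives
\[
y^*(\iota_\xi\vol)=\pm\,\nu\big((\Lambda\otimes1)\xi\big)\,\frac{\Omega}{\Psi^d}.
\]
On the other hand, $r_e=-\sum_{f\neq e}\alpha_fr_f$ shows that replacing the column $r_f$ by $v$ gives $\alpha_f\,\nu(v)$. Therefore
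\[
\partial_\xi F=\sum_f\alpha_f\,\nu\big((c_fc_f^T\otimes1)\xi\big)=\nu\big((\Lambda\otimes1)\xi\big).
\]
The claim follows by choosing $\xi$ with $\partial_\xi F\neq0$.
\end{proof}

\subsection{Subdivisions and triangles}

We need two operations on an edge $e$ from $a$ to $b$. Both introduce a new vertex with source $\mu$ and a path $e_-,e_+$ from $a$ to $b$ through it. In $G_e$ the path replaces $e$, and in $\Gamma^e$ it is added alongside $e$. Counting edges and loops shows that $G_e$ is Laman if $G$ is primitive, and that for $d=2$ the graph $\Gamma^e$ is Laman if $\Gamma$ is.

For $0<s<1$, let $\lambda^{(s)}$ be the sources on the old vertices that arise by adding $(1-s)\mu$ at $a$ and $s\mu$ at $b$.

\begin{proposition}\label{prop_sub}
Let $G$ be primitive. Then
\begin{equation}\label{eq_sub}
M_{G_e}[g]=\pm\int_0^1\rd s\int_\sigma g\cdot F\big|_{y_e=\mu}\ \frac{\Omega}{\Psi_G^d},
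\end{equation}
where $y$ is the current of $G$ with sources $\lambda^{(s)}$, and $g$ is evaluated at $y_{e_-}=y_e-(1-s)\mu$ and $y_{e_+}=y_e+s\mu$. In particular, for every $g\in\QQ[y]$ in the variables of $G$, with $y_e$ read as $y_{e_-}$ on the l.h.s.,
\begin{equation}\label{eq_first}
\frac{\partial}{\partial\mu^i}M_{G_e}[g]\Big|_{\mu=0}=\pm\int_\sigma g\,\frac{\partial F}{\partial y_e^i}\,\frac{\Omega}{\Psi_G^d}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha_{e_-}=s\alpha_e$, $\alpha_{e_+}=(1-s)\alpha_e$ and $y_e=sy_{e_-}+(1-s)y_{e_+}$. Both halves have the cycle vector $c_e$, and $y_{e_+}-y_{e_-}=\mu$. It follows that $\Psi_{G_e}=\Psi_G$, and that $y$ is a flow on $G$ with sources $\lambda^{(s)}$ which satisfies eq. (\ref{eq_voltage}). In the chart $\alpha_e=1$ the two halves contribute $-(c_e\otimes\mu)\,\rd s$ to the sum in lemma \ref{lemma_cancel}. The wedge product is then $\pm F|_{y_e=\mu}\,\rd s\wedge\Omega$, which proves eq. (\ref{eq_sub}). This factor is linear in $\mu$, so the derivative at $\mu=0$ acts only on it.
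\end{proof}

\begin{proposition}\label{prop_tri}
Let $d=2$ and let $\Gamma$ be Laman. Then $\cV_{\Gamma^e}\subseteq\cV_\Gamma$. If $g$ is a monomial in the variables of $\Gamma$, of degree $m$ in $y_e$, then
\begin{equation}\label{eq_tri}
M_{\Gamma^e}[g]=\pm\frac1{m+2}\int_0^1M_\Gamma\big[(\mu\wedge y_e)\,g\big](\lambda^{(s)})\,\rd s .
\end{equation}
\end{proposition}

\begin{proof}
Use the coordinates $\hat\alpha_e>0$ and $0<s,\theta<1$ defined by
\[
\alpha_e=\frac{\hat\alpha_e}{1-\theta},\qquad \alpha_{e_-}=\frac{s\,\hat\alpha_e}{\theta},\qquad \alpha_{e_+}=\frac{(1-s)\hat\alpha_e}{\theta},
\]
and leave the other parameters unchanged. Let $\hat y$ be the current of $\Gamma$ with parameters $\hat\alpha$ and sources $\lambda^{(s)}$. The current of $\Gamma^e$ agrees with $\hat y$ outside the new triangle, and
\[
y_e=(1-\theta)\hat y_e,\qquad y_{e_-}=\theta\hat y_e-(1-s)\mu,\qquad y_{e_+}=\theta\hat y_e+s\mu,
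\]
as one checks from the two Kirchhoff laws.

Putting $y_e+y_{e_-}=\hat y_e-(1-s)\mu$ on the edge $e$ gives a flow on $\Gamma$ whose sources do not depend on $s$. Its loop momenta $k$, together with $y_{e_-}$, are loop momenta for $\Gamma^e$. Modulo the $\rd k$ we have $\rd\hat y_e\equiv-\mu\,\rd s$, and hence $\rd y_{e_-}\equiv\hat y_e\,\rd\theta+(1-\theta)\mu\,\rd s$. Thus
\[
y^*\vol_{\Gamma^e}=\pm(1-\theta)\,(\mu\wedge\hat y_e)\ \rd\theta\wedge\rd s\wedge\hat y^*\vol_\Gamma .
\]
All currents are polynomials in $\hat y$, $\mu$, $s$ and $\theta$, which gives the inclusion. For eq. (\ref{eq_tri}) we use $\int_0^1(1-\theta)^{m+1}\rd\theta=1/(m+2)$.
\end{proof}

\section{Period identities}\label{sec_periods}

\subsection{The first period theorem}

For a primitive graph $G$, let $\cT_G$ be the $\QQ$-vector space spanned by the coefficients of the polynomials
\begin{equation}
\lambda\longmapsto\int_\sigma h\big(y(\alpha,\lambda)\big)\,\frac{\Omega}{\Psi_G^d},\qquad h\in\QQ[y].
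\end{equation}
The choice $h=1$ gives the period.

\begin{theorem}\label{theo_main}
For every $d\geq2$, every primitive graph $G$ and every edge $e$ of $G$,
\begin{equation}
\cV_{G_e}=\cT_G .
\end{equation}
In particular, $P(G)$ is a rational linear combination of Taylor coefficients of $I_{G_e}$.
\end{theorem}

By eq. (\ref{eq_first}), the holomorphic integrals give us all numerators that are divisible by $\partial F/\partial y_e^1$. We will show that any other numerator can be exchanged for one of these without changing the integral. This requires control over the singularities of $\mathcal D$, for which we cite two results.
\begin{enumerate}
\item[(i)] If an irreducible complex polynomial has degree at most one in each variable, then its zero set has rational singularities (Bath, Musta\c{t}\u{a} and Walther \cite{BMW}).
\item[(ii)] If $\pi:\mathcal X\to\mathcal D$ is a resolution of a variety with rational singularities, then $\pi_*\omega_{\mathcal X}$ is the dualising sheaf of $\mathcal D$ \cite[section 5.1]{KM}. For a hypersurface this means that the Gelfand--Leray form extends to a regular form on $\mathcal X$.
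\end{enumerate}

The exchange is performed by the next lemma. Its proof uses standard properties of logarithmic de Rham complexes, cf. \cite[section 2]{EV}.

\begin{lemma}\label{lemma_dR}
Let $D$ be an affine scheme of finite type over $\QQ$, let $\Theta\in\cO(D)$, and let $U=\{\Theta\neq0\}$. Let $\pi:X\to D$ be proper and an isomorphism over $U$. Assume that $X$ is smooth of pure dimension $n$ and that the reduced preimage $Z$ of $\{\Theta=0\}$ is a simple normal crossing divisor. Let $\omega_0$ be a nowhere vanishing algebraic $n$-form on $U$. Finally, let $W$ be an oriented union of connected components of $U(\RR)$ that is relatively compact in $D(\RR)$.

Then for every regular $n$-form $\omega$ on $X$ there is a $g\in\cO(D)$ with
\begin{equation}
\int_W\omega=\int_W\Theta\,g\,\omega_0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the complexes of sheaves
\[
\cK_0=\Omega_X^\bullet(\log Z)(-Z),\qquad \cK_m=\Theta^m\,\Omega_X^\bullet(\log Z)\quad(m\geq1).
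\]
They form a decreasing chain. Sections of $\cK_0$ are regular forms that restrict to zero on each component of $Z$, and $\cK_0^n=\Omega_X^n$.

We first check that all inclusions are quasi-isomorphisms. Let $B\geq Z$ be a divisor supported on $Z$, and let $Z_1=\{t=0\}$ be a component that has multiplicity $b\geq1$ in $B$, where $t$ is part of a system of local coordinates adapted to $Z$. On the quotient
\[
\Omega_X^\bullet(\log Z)(-B)\big/\Omega_X^\bullet(\log Z)(-B-Z_1)
\]
the Lie derivative along $t\partial_t$ is multiplication by $b$. It is homotopic to zero by Cartan's formula, so the quotient is acyclic. Each of our inclusions is a finite composition of such steps.

Next, the groups $H^q(X,\Omega^p_X(\log Z))$ are finitely generated $\cO(D)$-modules, since $\pi$ is proper. For $q>0$ they vanish after inverting $\Theta$, since $U$ is affine. Hence they are all annihilated by some power $\Theta^a$. This means that, for $m\geq1$, the inclusion $\cK_{m+a}^p\subset\cK_m^p$ induces the zero map on $H^q$ for all $q>0$.

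Filter the hypercohomology $\mathbb H^n(\cK_m)$ by the degree of forms. The $p$-th graded piece is a subquotient of $H^{n-p}(X,\cK_m^p)$. So the map $\mathbb H^n(\cK_{m+a})\to\mathbb H^n(\cK_m)$ sends the $p$-th step of the filtration into the next one whenever $p<n$. A composition of $n$ such maps lands in the last step, which is the image of $H^0(X,\cK_m^n)$. All these maps are isomorphisms, and we conclude that
\[
H^0(X,\cK_m^n)\longrightarrow\mathbb H^n(\cK_0)
\]
is surjective for every $m\geq1$.

The module $H^0(X,\Omega^n_X(\log Z))$ is a finitely generated submodule of $\cO(D)[\Theta^{-1}]\,\omega_0$. For large $m$ every section of $\cK_m^n$ therefore has the form $\Theta g\,\omega_0$. Thus there is a form $\omega'=\Theta g\,\omega_0$ that is regular on $X$ and has the same class as $\omega$ in $\mathbb H^n(\cK_0)$.

It remains to compare the integrals. On $X(\CC)$ the complex $\cK_0$ maps to the complex of smooth forms that restrict to zero on each component of $Z$. This complex consists of fine sheaves, so $\omega-\omega'=\rd\eta$ for a global smooth form $\eta$ of that kind. The closure of $W$ in $X(\RR)$ is compact because $\pi$ is proper. Near each point, $W$ is a union of open orthants whose faces lie in $Z$. Stokes' theorem gives $\int_W\rd\eta=0$.
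\end{proof}

\paragraph{Proof of Theorem \ref{theo_main}.}
The inclusion $\cV_{G_e}\subseteq\cT_G$ follows from eq. (\ref{eq_sub}), since the dependence on $s$ is polynomial. For the converse put
\begin{equation}
\Theta=\prod_{f\in E_G}\frac{\partial F}{\partial y_f^1}.
\end{equation}
The polynomial $F$ depends on each $y_f$ and changes at most by a sign when the $d$ components are permuted. So each factor of $\Theta$ is non-zero. It has smaller degree than the irreducible polynomial $F$, and hence $\Theta$ does not vanish identically on $\mathcal D$.

At a point of $\mathcal D$ with $\Theta\neq0$ the hypersurface is smooth, and any $dh_1-1$ of the vectors $r_f$ are linearly independent. Equation (\ref{eq_voltage}) then has a unique solution $\alpha(y)$ in projective space. It depends regularly on $y$, and none of its entries is zero.

By Hironaka's theorem there is a resolution $\pi:\mathcal X\to\mathcal D$ over $\QQ$ that is an isomorphism over $\{\Theta\neq0\}$ and turns $\{\Theta=0\}$ into a simple normal crossing divisor. By lemma \ref{lemma_irred} and the results (i) and (ii), the Gelfand--Leray form of $\mathcal D$ is regular on $\mathcal X$.

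Now map each point $y$ to its sources $\lambda$. By generic smoothness there is a dense open set $\mathcal B$ of sources over which $\mathcal X$ and all intersections of components of the divisor are smooth. By lemma \ref{lemma_irred} the rational function $\Theta(y(\alpha,\lambda))$ is non-zero. After shrinking $\mathcal B$ we may assume that it is non-zero as a function of $\alpha$ for each $\lambda\in\mathcal B$.

Fix a rational point $\lambda\in\mathcal B$ and let $\pi:X\to D$ be the fibre over it, so that $D=\mathcal D\cap A_\lambda$. It satisfies the assumptions of lemma \ref{lemma_dR} with $n=dh_1-1$ and $\omega_0=\omega_\lambda$. The Gelfand--Leray form of $\mathcal D$ is, up to sign, the product of $\omega_\lambda$ with the volume form of the space of sources. Since $\mathcal X$ is smooth over $\mathcal B$, the form $\omega_\lambda$ is regular on $X$.

Let $W$ be the set of all $y\in U(\RR)$ with $\alpha(y)\in\sigma$. No entry of $\alpha(y)$ vanishes on $U$, so $W$ is a union of connected components of $U(\RR)$. Its points are currents, so it is bounded. The map $\alpha\mapsto y(\alpha,\lambda)$ is a diffeomorphism from the subset of $\sigma$ where $\Theta\neq0$ onto $W$, with inverse $y\mapsto\alpha(y)$. This subset has full measure, and we use the map to orient $W$.

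For $h\in\QQ[y]$ apply lemma \ref{lemma_dR} to $\omega=h\,\omega_\lambda$. Together with proposition \ref{prop_GL} this gives a polynomial $g\in\QQ[y]$ with
\[
\int_\sigma h\,\frac{\Omega}{\Psi^d}=\int_\sigma\Theta\,g\,\frac{\Omega}{\Psi^d}
\]
at our value of $\lambda$. The numerator on the r.h.s. is divisible by $\partial F/\partial y_e^1$ and $\lambda$ is rational, so by eq. (\ref{eq_first}) this number lies in $\cV_{G_e}$.

The l.h.s. is a polynomial in $\lambda$, and we have shown that its values on a Zariski dense set of rational points lie in $\cV_{G_e}$. Apply to its coefficients any $\QQ$-linear map $\RR\to\QQ$ that vanishes on $\cV_{G_e}$. The resulting polynomial vanishes on a dense set and is therefore zero. Hence all coefficients lie in $\cV_{G_e}$.\qed

\subsection{The second period theorem}

The variables $z_e$ generate derivatives on the propagators, and one might hope that the integrals without derivatives are rational. However, at the cost of additional loops every derivative can be replaced by a triangle.

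\begin{theorem}\label{theo_vol}
Let $d=2$. The coefficients of the volumes $I_\Gamma(\lambda;0)$, taken over all Laman graphs, span the same $\QQ$-vector space as all Taylor coefficients of all $I_\Gamma(\lambda;z)$. This space contains the period of every primitive graph.
\end{theorem}

\begin{proof}
Let $\cV$ be the span of the coefficients of the volumes $M_\Gamma[1]$. We show by induction on the degree of a monomial that the coefficients of its moments lie in $\cV$, for all Laman graphs at once. Write the monomial as $y_e^ig$. Differentiating eq. (\ref{eq_tri}) at $\mu=0$ with respect to the other component of $\mu$ shows that $M_\Gamma[y_e^ig]$ is a non-zero rational multiple of a derivative of $M_{\Gamma^e}[g]$. Since $g$ has smaller degree, the induction hypothesis applies. The last claim now follows from theorem \ref{theo_main}.
\end{proof}

\section{Application to the bootstrap}

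From now on $d=2$.

\subsection{Solutions of the quadratic identities}

The Laman graphs with at most two loops are the single edge, the triangle, and two triangles with a common edge. The single edge has $\cV_\Gamma=\QQ$, and by proposition \ref{prop_tri} so do the other two. Thus three loops is the lowest order at which an irrational number can occur.

\begin{theorem}\label{theo_boot}
The quadratic identities do not determine the holomorphic Feynman integrals. More precisely:
\begin{enumerate}
\item[(a)] There are series $I'_\Gamma\in\CC[\lambda][[z]]$, indexed by all Laman graphs, whose coefficients satisfy every polynomial relation over $\QQ$ that the coefficients of the $I_\Gamma$ satisfy. This includes all identities (\ref{eq_quad}) and all symmetries listed in section \ref{sec_quad}. They agree with the $I_\Gamma$ up to two loops, but not at three loops.
\item[(b)] The identities with at most three loops have a one-parameter family of real solutions that respect these symmetries and agree with the $I_\Gamma$ up to two loops.
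\end{enumerate}
\end{theorem}

\begin{proof}
The number $P(K_4)=6\zeta(3)$ is irrational \cite{Apery}. By theorem \ref{theo_main}, or directly by proposition \ref{prop_three} below, some three-loop coefficient $\kappa$ is therefore irrational. Choose a field automorphism of $\CC$ that moves $\kappa$ and apply it to all Taylor coefficients. This preserves all polynomial relations over $\QQ$ and fixes all rational coefficients, which proves (a).

In an identity with at most three loops, a three-loop coefficient can only be multiplied by a coefficient of the single edge. These identities are therefore inhomogeneous linear equations over $\QQ$ for the three-loop coefficients. Choose a $\QQ$-linear map $\phi:\RR\to\QQ$ with $\phi(1)=0$ and $\phi(\kappa)=1$, and apply it coefficientwise. Then $I_\Gamma+t\,\phi(I_\Gamma)$ is a solution for every $t\in\RR$, which proves (b).
\end{proof}

\subsection{Examples}

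\subsubsection{Three loops}\label{sec_three}

Take $K_4$ with the labels of example \ref{ex_K4}, and let $\Gamma$ be obtained by subdividing the edge $0\to1$. The new vertex has source $\mu$. We set $\lambda_0=0$, eliminate $\lambda_1$ by momentum conservation, and write $z_{23}$ for the variable of the edge $2\to3$.

\begin{proposition}\label{prop_three}
\begin{equation}\label{eq_three}
\sum_{i=1}^2\frac{\partial^2I_\Gamma}{\partial\mu^i\,\partial z_{23}^i}\bigg|_{\mu=0,\ z=0}=\pm\frac{8\zeta(3)-1}{3360}\,(\lambda_2\wedge\lambda_3)^3 .
\end{equation}
\end{proposition}

\begin{proof}
By eq. (\ref{eq_first}) the l.h.s. is $\pm\int_\sigma F_*\,\Omega/\Psi^2$, where $F_*$ is the r.h.s. of eq. (\ref{eq_FK4}) with $y_1$ replaced by $w_1$.

\paragraph{The integrand.}
We use the conductances $1/\alpha_e$ as coordinates. Call them $p_j$ on the edges $0\to j$ and $a_j$ on the edges carrying $w_j$, and normalise $p_1+p_2+p_3=1$. As $\lambda_0=0$, the potentials satisfy $x_0=\sum_jp_jx_j$. Eliminating $x_0$ leaves a triangle with the conductances $b_1=a_1+p_2p_3$ and its cyclic images. With $Q=b_1b_2+b_2b_3+b_3b_1$ the matrix-tree theorem gives
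\[
\frac{\Omega}{\Psi^2}=\frac{\rd^2p\,\rd^3a}{Q^2},\qquad S:=(x_2-x_1)\wedge(x_3-x_1)=\frac{\lambda_2\wedge\lambda_3}{Q}.
\]
The second formula holds because $S/(\lambda_2\wedge\lambda_3)$ is the determinant of the inverse reduced Laplacian of the triangle. It is another instance of Dodgson's identity.

From $y_j=p_j(x_0-x_j)$ and $w_1=a_1(x_2-x_3)$, and cyclically, one finds
\[
w_i\wedge y_j=-a_ip_ip_jS\quad(i\neq j),\qquad w_3\wedge w_1=a_1a_3S,\qquad w_2\wedge w_1=-a_1a_2S .
\]
Hence $F_*=a_1^2a_2a_3\,p_1p_2p_3\,(p_2+p_3)\,S^3$.

Now replace $a_1$ by $\tau_1=p_2p_3/b_1\in(0,1)$, and cyclically. Writing $p\cdot\tau=\sum_jp_j\tau_j$, we get
\[
a_1=p_2p_3\frac{1-\tau_1}{\tau_1},\qquad Q=\frac{p_1p_2p_3}{\tau_1\tau_2\tau_3}\;p\cdot\tau,\qquad \frac{\Omega}{\Psi^2}=\frac{\rd^2p\,\rd^3\tau}{(p\cdot\tau)^2}.
\]
The coefficient of $(\lambda_2\wedge\lambda_3)^3$ is therefore, up to sign,
\begin{equation}
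J=\int\frac{p_2p_3(p_2+p_3)\ \tau_1(1-\tau_1)^2\,\tau_2^2(1-\tau_2)\,\tau_3^2(1-\tau_3)}{(p\cdot\tau)^5}\,\rd^2p\,\rd^3\tau .
\end{equation}

\paragraph{Reduction to one variable.}
Insert $(p\cdot\tau)^{-5}=5\int_0^\infty(p\cdot\tau+\eta)^{-6}\rd\eta$ and use Feynman's formula
\[
\int\frac{p_2^2p_3\,\rd^2p}{\big(\sum_jp_j(\tau_j+\eta)\big)^6}=\frac1{60\,(\tau_1+\eta)(\tau_2+\eta)^3(\tau_3+\eta)^2}.
\]
The two summands of $p_2+p_3$ contribute equally. With $\ell=\log(1+1/\eta)$ define
\begin{align*}
H&=\int_0^1\frac{\tau(1-\tau)^2}{\tau+\eta}\,\rd\tau=\tfrac13+\tfrac32\eta+\eta^2-\eta(1+\eta)^2\ell,\\
A&=\int_0^1\frac{\tau^2(1-\tau)}{(\tau+\eta)^2}\,\rd\tau=\tfrac12+3\eta-(2\eta+3\eta^2)\ell,\\
B&=-\tfrac12H'=-\tfrac54-\tfrac32\eta+\big(\tfrac12+2\eta+\tfrac32\eta^2\big)\ell .
\end{align*}
The third $\tau$-integral is $-A'/2$. Since $H(0)=\frac13$ and $A(0)=\frac12$, an integration by parts gives
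\begin{equation}\label{eq_J}
J=-\frac1{12}\int_0^\infty HAA'\,\rd\eta=\frac1{288}-\frac1{12}\int_0^\infty A^2B\,\rd\eta .
\end{equation}

\paragraph{The last integral.}
Let $R=q_3\ell^3+q_2\ell^2+q_1\ell+q_0$ with
\begin{align*}
q_3&=\tfrac23\eta^3+\tfrac72\eta^4+\tfrac{69}{10}\eta^5+6\eta^6+\tfrac{27}{14}\eta^7,\\
q_2&=\tfrac1{70}\eta-\tfrac{71}{140}\eta^2-\tfrac{169}{35}\eta^3-\tfrac{477}{35}\eta^4-\tfrac{423}{28}\eta^5-\tfrac{81}{14}\eta^6,\\
q_1&=\tfrac{43}{280}\eta+\tfrac{121}{70}\eta^2+\tfrac{2241}{280}\eta^3+\tfrac{171}{14}\eta^4+\tfrac{81}{14}\eta^5,\\
q_0&=-\tfrac{89}{560}\eta-\tfrac{51}{40}\eta^2-\tfrac{87}{28}\eta^3-\tfrac{27}{14}\eta^4 .
\end{align*}
Using $\ell'=-1/(\eta(1+\eta))$ and comparing powers of $\ell$, one verifies
\[
R'=A^2B+\frac{\ell^2}{70(1+\eta)} .
\]
We have $R(0)=0$. In the expansion at infinity the positive powers of $\eta$ cancel, and the constant terms of $q_3\ell^3$, $q_2\ell^2$ and $q_1\ell$ add up to
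\[
R(\infty)=-\frac5{168}+\frac1{70}+\frac{17}{280}=\frac{19}{420}.
\]
Finally, $\int_0^\infty\ell^2\,\rd\eta/(1+\eta)=\int_0^\infty\ell^2\,\rd\ell/(e^\ell-1)=2\zeta(3)$. Thus $\int_0^\infty A^2B\,\rd\eta=\frac{19}{420}-\frac{\zeta(3)}{35}$, and eq. (\ref{eq_J}) gives
\[
J=\frac{\zeta(3)}{420}-\frac1{3360}.\qedhere
\]
\end{proof}

\subsubsection{Four loops and beyond}

Join a further vertex with source $\nu$ to the vertices $2$ and $3$ of the previous graph, and call the result $\Gamma^+$. Equation (\ref{eq_tri}) with $g=1$ turns proposition \ref{prop_three} into
\begin{equation}
\Big(\frac{\partial^2}{\partial\mu^1\partial\nu^2}-\frac{\partial^2}{\partial\mu^2\partial\nu^1}\Big)I_{\Gamma^+}(\lambda;0)\bigg|_{\mu=\nu=0}=\pm\frac{8\zeta(3)-1}{6720}\,(\lambda_2\wedge\lambda_3)^3 .
\end{equation}
So at four loops the volume of the operatope itself has an irrational coefficient.

The wheel with $n\geq3$ spokes is primitive and has the period $\binom{2n-2}{n-1}\zeta(2n-3)$ \cite{Broadhurst}. By theorem \ref{theo_main}, the number $\zeta(2n-3)$ therefore occurs in holomorphic theories at $n$ loops. The odd zeta values span an infinite-dimensional $\QQ$-vector space \cite{BallRivoal}, and by theorem \ref{theo_vol} so do the coefficients of the volumes of operatopes.

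\end{document}
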